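\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\vol}{\mathop{\mathrm{Vol}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Solution to the Puzzle of Mayer's Virial Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mayer weights of the two-connected graphs on $n$ vertices add up to $-(n-2)!$ for the one-particle hard core gas and to $-n(n-2)!$ for the Tonks gas. Tate explained these values by sign-reversing involutions. We give a shorter, self-contained explanation, in which a single search selects the edge to be added or removed. The surviving graphs are fans, and so are counted directly by permutations. The argument applies equally to rods of unequal lengths.
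\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is alternating sums of the type
\[ \sum_{G\in\mathcal{H}[n]}(-1)^{e(G)}\,\tilde w(G), \]
where $\mathcal{H}[n]$ is a class of simple graphs on $[n]=\{1,\dots,n\}$, $e(G)$ counts the edges of $G$ and $\tilde w$ is a positive weight. Mayer's cluster expansion \cite{MM40} involves the connected graphs. His virial expansion involves the set $\mathcal{B}[n]$ of \emph{two-connected} graphs: the connected graphs $G$ such that $G\setminus\{u\}$, obtained by deleting the vertex $u$, is connected for every $u$. We take $n\ge2$ throughout, and a single edge counts as two-connected.

Two weights come from hard core gases. One is the constant $1$. The other is the volume of the polytope
\[ \Pi_G=\bigl\{(x_2,\dots,x_n)\in\mathbb{R}^{n-1} : |x_i-x_j|<1 \text{ for all } \{i,j\}\in E(G)\bigr\},\qquad x_1=0, \]
which is bounded when $G$ is connected. All four resulting sums have simple values, and Labelle, Leroux and Ducharme \cite{LLD07} asked for a combinatorial explanation. Bernardi \cite{B08} found one for connected graphs and Tate \cite{T15} for two-connected graphs. Each pairs off graphs that differ in one edge and counts the graphs left over.

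Tate's solution has three parts. If a distinguished vertex is adjacent to all the others, it is deleted and Bernardi's involution is applied. If it is not, an edge is selected using two disjoint paths supplied by the Menger--Whitney theorem. Finally, the volumes are handled through Lass's decomposition of $\Pi_G$ into simplices, followed by a symmetrisation and a relabelling. Here one rule replaces the first two parts. It is an involution because the search that selects the edge never uses that edge. We then apply the rule to each configuration of particles separately, which makes the third part unnecessary. No outside result is used in the proofs.

Several ingredients come from earlier work. From \cite{T15} we take the ideas of changing only edges between neighbours of a distinguished vertex, of approaching these neighbours from a non-neighbour, and of distinguishing the rightmost particle. The search is modelled on the scheme of Penrose \cite{P67}, which leaves only paths in the unweighted connected case, as is discussed in \cite{T15}. Grouping terms by the pattern of overlaps is due to Ree and Hoover \cite{RH64}, and it is known that in one dimension only the complete pattern contributes; see \cite{CM04}. In that literature the complete pattern is evaluated by a recursion (\cite{RH64}; see also \cite[Section 2.2]{K14}), while other patterns can be discarded by a separate criterion involving clique separators \cite{ZP14}. Our rule does both jobs at once. The unweighted sum also follows from the homotopy type of the complex of graphs that are not two-connected \cite{BBLSW99}. Thus the values of the sums are not new, and the contribution of this note is the proof.

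Section \ref{sec:models} recalls the two models and Section \ref{sec:results} states the identities. Sections \ref{sec:one} and \ref{sec:tonks} contain the whole proof. Section \ref{sec:outlook} treats rods of unequal lengths.

\section{The Two Hard Core Models}
\label{sec:models}
This section is only motivation. Mayer's second theorem expands the pressure of a gas in powers of its density:
\begin{equation}\label{eq:mayer}
\beta P=\rho-\sum_{n\ge2}(n-1)\frac{\rho^n}{n!}\sum_{G\in\mathcal{B}[n]}w(G).
\end{equation}

\subsection{The One Particle Gas}
Any two particles exclude each other. The weight is $w(G)=(-1)^{e(G)}$ and the equation of state is $\beta P=-\log(1-\rho)$.

\subsection{The Tonks Gas}
The particles are rods of unit length on a line, which may not overlap. The weight is $w(G)=(-1)^{e(G)}\vol(\Pi_G)$ and the equation of state is $\beta P=\rho/(1-\rho)$; see \cite{LLD07}.

Comparing these equations of state with \eqref{eq:mayer} yields the two identities below. The puzzle is to exhibit the cancellations on the graphs themselves.

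\section{Results}
\label{sec:results}
We prove both theorems of \cite{T15}, for every $n\ge2$.

\begin{theorem}[The one-particle identity]\label{thm:one}
\[ \sum_{G\in\mathcal{B}[n]}(-1)^{e(G)}=-(n-2)!. \]
\end{theorem}

For each vertex $v$ we construct an involution $\Psi_v$ of $\mathcal{B}[n]$. It adds or removes one edge between two neighbours of $v$, except on the following graphs, which it fixes.

\begin{definition}[Fan]
A graph $G$ on $[n]$ is a \emph{$v$-fan} if $v$ is adjacent to all other vertices and $G\setminus\{v\}$ is a path that starts at its smallest vertex.
\end{definition}

A $v$-fan is two-connected: deleting $v$ leaves a path, and after any other deletion $v$ is adjacent to all that remains. It is specified by the order of the last $n-2$ vertices of the path. So there are $(n-2)!$ of them, each with the odd number $(n-1)+(n-2)=2n-3$ of edges.

\begin{theorem}[The Tonks identity]\label{thm:tonks}
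\[ \sum_{G\in\mathcal{B}[n]}(-1)^{e(G)}\vol(\Pi_G)=-n(n-2)!. \]
\end{theorem}

Here the same involution is used, with $v$ the rightmost particle. The additional factor $n$ is the number of choices of that particle.

\section{The One Particle Gas - Proof of Theorem \ref{thm:one}}
\label{sec:one}
Fix $v\in[n]$ and let $G\in\mathcal{B}[n]$. The \emph{root} $r$ is the smallest vertex of $G\setminus\{v\}$ that is not adjacent to $v$ or, if there is none, the smallest vertex of $G\setminus\{v\}$.

Suppose that some vertices of $G\setminus\{v\}$ are marked. Call a marked vertex \emph{visible} if it can be reached from $r$ by a path in $G\setminus\{v\}$ that contains no other marked vertex. In particular, if $r$ is marked, then $r$ alone is visible. Since $G\setminus\{v\}$ is connected, some vertex is visible as long as some vertex is marked.

\begin{definition}[The involution $\Psi_v$]
Mark the neighbours of $v$. While exactly one vertex is visible, erase its mark. If this search erases all the marks, put $\Psi_v(G)=G$. Otherwise it stops with at least two visible vertices. Let $a,b$ be the two smallest, and form $\Psi_v(G)$ by removing the edge $\{a,b\}$ if it is present and adding it if it is absent.
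\end{definition}

\begin{lemma}\label{lem:inv}
The map $\Psi_v$ is an involution of $\mathcal{B}[n]$.
\end{lemma}

\begin{proof}
Suppose that $G'=\Psi_v(G)$ differs from $G$ in the edge $\{a,b\}$. There are two walks from $a$ to $b$ that do not use this edge. One is $a,v,b$. The other passes through $r$ along the paths that make $a$ and $b$ visible, and avoids $v$. Whichever vertex $u\ne a,b$ is deleted, one of the walks survives, so $G'\setminus\{u\}$ is connected because $G\setminus\{u\}$ is. For $u\in\{a,b\}$ these two graphs are equal. Either walk also shows that $G'$ is connected. Hence $G'\in\mathcal{B}[n]$.

The graphs $G$ and $G'$ have the same root and the same initial marks. Visibility does not depend on edges with both ends marked, and $a,b$ stay marked throughout. The search therefore runs identically on $G$ and $G'$ and selects the same pair, so $\Psi_v(G')=G$.
\end{proof}

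\begin{lemma}\label{lem:fix}
The fixed points of $\Psi_v$ are exactly the $v$-fans.
\end{lemma}

\begin{proof}
Suppose that $r$ is not adjacent to $v$. On every path from $r$ to $v$, the first neighbour of $v$ encountered is visible at the start. If only one vertex were visible, its deletion would separate $r$ from $v$. So at least two are visible, and $G$ is not fixed.

Otherwise, by the choice of $r$, every vertex of $G\setminus\{v\}$ is adjacent to $v$ and $r$ is the smallest of them. The mark of $r$ is erased first. From then on, the visible vertices are the marked vertices adjacent to one whose mark has been erased. Hence the search erases all the marks, in the order $r=p_1,p_2,\dots,p_{n-1}$, if and only if for each $1\le k\le n-2$ the vertex $p_{k+1}$, and no later one, has a neighbour among $p_1,\dots,p_k$. This says precisely that $G\setminus\{v\}$ is the path $p_1,p_2,\dots,p_{n-1}$.
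\end{proof}

Graphs exchanged by $\Psi_v$ have opposite signs and cancel. Each of the $(n-2)!$ fixed graphs contributes $(-1)^{2n-3}=-1$. This proves Theorem \ref{thm:one}.\qed

\begin{remark}[Four vertices]
Take $n=v=4$, so that there are ten two-connected graphs. Each of the three $4$-cycles is paired with the graph obtained by joining the two neighbours of $4$. In the other four graphs the vertex $4$ is adjacent to $1$, $2$ and $3$. On these three vertices, the path $2,1,3$ is paired with the triangle, and the paths $1,2,3$ and $1,3,2$ give the two fans.
\end{remark}

\section{The Tonks Gas - Proof of Theorem \ref{thm:tonks}}
\label{sec:tonks}
For $\mathbf{x}=(x_2,\dots,x_n)\in\mathbb{R}^{n-1}$ and $x_1=0$, put
\[ \mathcal{B}_{\mathbf{x}}=\{G\in\mathcal{B}[n]:\mathbf{x}\in\Pi_G\}. \]
Writing each volume as the integral of an indicator function gives
\begin{equation}\label{eq:swap}
\sum_{G\in\mathcal{B}[n]}(-1)^{e(G)}\vol(\Pi_G)=\int_{\mathbb{R}^{n-1}}\sum_{G\in\mathcal{B}_{\mathbf{x}}}(-1)^{e(G)}\,\mathrm{d}\mathbf{x}.
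\end{equation}
Discarding a null set, we may assume that $x_1,\dots,x_n$ are distinct. Let $x_v$ be the largest.

If $a,b$ are neighbours of $v$ in a graph $G\in\mathcal{B}_{\mathbf{x}}$, then $x_a,x_b\in(x_v-1,x_v)$, and so $|x_a-x_b|<1$. Since $\Psi_v$ changes only edges between neighbours of $v$, it maps $\mathcal{B}_{\mathbf{x}}$ to itself. By Lemmas \ref{lem:inv} and \ref{lem:fix}, the integrand in \eqref{eq:swap} is minus the number of $v$-fans in $\mathcal{B}_{\mathbf{x}}$.

A $v$-fan contains every edge at $v$, so it can belong to $\mathcal{B}_{\mathbf{x}}$ only if
\begin{equation}\label{eq:box}
0<x_v-x_i<1\qquad\text{for all } i\ne v.
\end{equation}
Conversely, under \eqref{eq:box} all distances $|x_i-x_j|$ are less than $1$, and all $(n-2)!$ of the $v$-fans belong to $\mathcal{B}_{\mathbf{x}}$.

The $n$ regions \eqref{eq:box}, one for each $v$, are disjoint, and each has volume $1$. Indeed, for $v=1$ the region is the cube $(-1,0)^{n-1}$. For $v\ne1$ the coordinate $x_v$ ranges over $(0,1)$, after which each of the other $n-2$ coordinates ranges over $(x_v-1,x_v)$. The integral therefore equals $-n(n-2)!$.\qed

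\begin{remark}[A finite form]
In \cite{T15} the cancellation is carried out on the pairs $(\mathbf{h},G)$ with $\mathbf{h}=(h_2,\dots,h_n)\in\mathbb{Z}^{n-1}$ and $G\in\mathcal{B}_{\mathbf{x}}$, where $x_i=h_i+(i-1)/n$. These coordinates are distinct, so our involution acts on this finite set too. All distances are less than $1$ exactly when $\mathbf{h}$ is one of the $n$ vectors $(0,\dots,0,-1,\dots,-1)$. There are thus $n(n-2)!$ fixed pairs, each with $2n-3$ edges, as in \cite{T15}. The increasing trees appearing there are replaced here by paths.
\end{remark}

\section{An Extension and Conclusions}
\label{sec:outlook}
Jansen \cite{J15} studied the expansions for mixtures of rods and asked whether the solutions of Bernardi and Tate extend to that setting. For two-connected graphs, the argument above does so directly. Let rod $i$ be the interval $(x_i,x_i+\ell_i)$, where $\ell_i>0$ and $x_1=0$. Let $\Pi_G^{\ell}$ be the set of $\mathbf{x}$ for which rods $i$ and $j$ overlap whenever $\{i,j\}\in E(G)$.

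\begin{corollary}[Rods of unequal lengths]
\[ \sum_{G\in\mathcal{B}[n]}(-1)^{e(G)}\vol(\Pi_G^{\ell})=-(n-2)!\sum_{v=1}^n\prod_{i\ne v}\ell_i. \]
\end{corollary}

\begin{proof}
Repeat Section \ref{sec:tonks} with $\Pi_G^\ell$ in place of $\Pi_G$, again taking $x_v$ to be the largest coordinate. Every rod that overlaps rod $v$ contains the point $x_v$. Any two such rods therefore overlap, and $\Psi_v$ preserves $\mathcal{B}_{\mathbf{x}}$. Condition \eqref{eq:box} becomes $0<x_v-x_i<\ell_i$ for all $i\ne v$, which describes a region of volume $\prod_{i\ne v}\ell_i$.
\end{proof}

This agrees with the equation of state $\beta P=\sum_k\rho_k/(1-\sum_k\ell_k\rho_k)$ in \cite{J15}.

The cancellation uses only one geometric fact: there is a particle whose overlapping neighbours all overlap one another. For hard discs this fails already when four discs form a ring, so the method does not by itself give the bounds on general virial coefficients sought in \cite{T15}.

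\end{document}
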